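\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\clString}{\textsc{Closest String}\xspace}
\newcommand{\clSubstring}{\textsc{Closest Substring}\xspace}
\newcommand{\clique}{\textsc{Clique}\xspace}
\newcommand{\domset}{\textsc{Dominating Set}\xspace}
\newcommand{\Cnst}{\mathcal{S}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Sel}{\mathcal{T}}
\newcommand{\Bent}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sg}{\{\pm1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tight bounds for approximation schemes for \textsc{Closest String}}
\author{Claude}
\date{Autonomous unpublished manuscript}

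\begin{document}
\maketitle

\begin{abstract}
\clString asks for a string whose largest Hamming distance to a given family of strings is as small as possible. Over a fixed alphabet it can be $(1+\eps)$-approximated in time $n^{\Oh(1/\eps^2)}$ [Ma and Sun; SICOMP'09]. The known lower bound, by a reduction from \clique, excludes only time $f(\eps)\cdot n^{o(1/\eps)}$ [Cygan et al.; SWAT'16]. We close this gap. We give a parameterized reduction from \clique to binary \clString with gap $1+\Omega(1/\sqrt{k})$, so a scheme with running time $f(\eps)\cdot n^{o(1/\eps^2)}$ would solve \clique in time $f'(k)\cdot n^{o(k)}$. A variant of the reduction excludes time $n^{\Oh(1/\eps^{2-\gamma})}$, for every $\gamma>0$, under the Satisfiability Hypothesis, also known as Weak ETH. We also show that time $n^{\Oh(1/\eps^2)}$ suffices when the alphabet is part of the input, both for \clString and for \clSubstring.
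\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \clString is a family $\Cnst$ of strings of length $L$ over an alphabet $\Sigma$. One looks for a \emph{center} $y\in\Sigma^L$ of minimum \emph{radius} $\max_{x\in\Cnst}\Ham(x,y)$, where $\Ham$ is the Hamming distance. In the decision variant, a bound $d$ on the radius is given as well. In \clSubstring the input strings may be longer than $L$, and the distance from $y$ to an input string is measured to its nearest substring of length $L$. Both problems model the search for a common pattern in biological sequences.

Li, Ma, and Wang~\cite{LMW} found the first polynomial-time approximation schemes (PTASes) for these problems. The time needed for a $(1+\eps)$-approximation was lowered to $n^{\Oh(\eps^{-2}\log(1/\eps))}$ by Andoni, Indyk, and P\u{a}tra\c{s}cu~\cite{AIP}, and to $n^{\Oh(1/\eps^2)}$ by Ma and Sun~\cite{MS}. For \clString the exponent has a simple explanation. Randomized rounding~\cite{BLPR} succeeds unless $d=\Oh(\eps^{-2}\log n)$, and in that case one can run the exact algorithm of~\cite{MS}, which takes time $2^{\Oh(d)}|\Sigma|^d n^{\Oh(1)}$. If the alphabet is not fixed, this puts an extra factor $\log|\Sigma|$ in the exponent.

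Lower bounds come from parameterized complexity. Assuming $\mathrm{FPT}\neq\mathrm{W}[1]$, schemes with running time $f(\eps)\cdot n^{\Oh(1)}$ were excluded for \clSubstring by Marx~\cite{Marx}, for the related \textsc{Consensus Patterns} problem by Boucher, Lo, and Lokshtanov~\cite{BLL}, and for \clString by Cygan, Lokshtanov, Pilipczuk, Pilipczuk, and Saurabh~\cite{CLPPS}. Cygan et al.\ reduce \clique to binary \clString with gap $1+\Omega(1/k)$. This excludes time $f(\eps)\cdot n^{o(1/\eps)}$, provided that \clique has no algorithm with running time $f'(k)\cdot n^{o(k)}$. They left the gap between $1/\eps$ and $1/\eps^2$ as an open problem. Exact algorithms have been studied further since then~\cite{AFGKS,FH}, but we know of no progress on this question.

Some care with hypotheses is needed. The result of~\cite{CLPPS} was stated under the Exponential Time Hypothesis (ETH), which implies the above assumption on \clique~\cite{CHKX}. In October 2026, refutations of ETH were announced by OpenAI~\cite{OpenAI} and independently by Anthropic; see~\cite{MIT,Molter}. We therefore do not assume ETH. The announced algorithms are not known to solve \clique in time $f(k)\cdot n^{o(k)}$, and this running time is excluded, for example, by Szeider's $k\times k$ \clique Hypothesis (see~\cite{Molter}). We also use the \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt, which is equivalent to Weak ETH, in the following form~\cite{MIT}: for no $\delta>0$ can \textsc{3-SAT} be solved in time $\Oh(2^{s^{1-\delta}})$, where $s$ is the number of variables plus the number of clauses.

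\paragraph*{Our contribution.}
We resolve the problem of Cygan et al., under the same assumption on \clique that their proof uses.

\begin{theorem}\label{thm:hardness}
For \clString over the binary alphabet, and hence also for \clSubstring:
\begin{itemize}
\item There is no PTAS with running time $f(\eps)\cdot n^{o(1/\eps^2)}$ for a computable $f$, unless \clique can be solved in time $f'(k)\cdot n^{o(k)}$ for a computable $f'$.
\item There is no PTAS with running time $2^{(1/\eps)^{\Oh(1)}}\cdot n^{\Oh(1/\eps^{2-\gamma})}$ for a constant $\gamma>0$, unless SH fails.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:hardness} rests on the two reductions below. The first raises the gap of~\cite{CLPPS} from order $1/k$ to order $1/\sqrt{k}$, at the cost of a larger function of $k$ in the running time. The second remains useful when $k$ is large, which is what SH requires.

\begin{theorem}\label{thm:main}
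There are a constant $c$ and two deterministic algorithms, each of which turns an $n$-vertex graph $G$ and an integer $k\geq2$ into a binary instance $(\Cnst,L,d)$ of \clString such that:
\begin{itemize}
\item if $G$ has a $k$-clique, then some center has radius at most $d$;
\item if $G$ has no $k$-clique, then every center has radius greater than $(1+\eps)d$.
\end{itemize}
The first algorithm has $\eps=1/(c\sqrt{k})$ and runs in time $2^{k^{\Oh(k)}}\cdot n^{\Oh(1)}$. The second has $\eps=1/(ck^{1/4})$ and runs in time $2^{\Oh(k^{3/2})}\cdot n^{\Oh(\sqrt{k})}$.
\end{theorem}

Next, we remove the alphabet from the exponent of the upper bound. Thus the exponent $\Theta(1/\eps^2)$ is the right one for all alphabet sizes from two upwards.

\begin{theorem}\label{thm:ptas}
\clString and \clSubstring have deterministic PTASes with running time $n^{\Oh(1/\eps^2)}$, even when the alphabet is part of the input.
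\end{theorem}

We do not derive the lower bound from $\mathrm{FPT}\neq\mathrm{W}[1]$ alone. The following partial converse shows that any assumption that yields the first lower bound of Theorem~\ref{thm:hardness} must also yield a tight lower bound for \domset.

\begin{theorem}\label{thm:converse}
If \domset can be solved in time $f(k)\cdot n^{o(k)}$ for a computable $f$, then binary \clString has a PTAS with running time $f'(\eps)\cdot n^{o(1/\eps^2)}$ for a computable $f'$.
\end{theorem}

Here is the idea behind the first reduction. In~\cite{CLPPS} each of the $k$ chosen vertices occupies its own block of the center, so a wrong choice changes a distance by only $\Oh(L/k)$. We instead encode the vertices in a table with $R=\Oh(\log n)$ columns of height $q=\Theta(k)$, for $n$ large compared to $k$. The center stores the Hadamard transform of each column. A single entry of a column, multiplied by $\sqrt q$, is then a signed sum of the $q$ stored numbers. Hence a test that reads one entry per column can change a distance by about $R\sqrt q=\Theta(L/\sqrt k)$. The price is that a dishonest center can corrupt a small constant fraction of the table. We therefore use a code in which every chosen vertex can be read from each of $q$ disjoint parts of the table.

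The greedy choice of identifiers, the forbidden strings, and the balancing block are adapted from~\cite{CLPPS}. Hadamard matrices were used to create square-root gaps in discrepancy by Charikar, Newman, and Nikolov~\cite{CNN}, and flattening a vector by random signs and a Hadamard transform is familiar from Ailon and Chazelle~\cite{AC}. Our first code is a version of the zigzag storage codes of Tamo, Wang, and Bruck~\cite{TWB}; see also Ye and Barg~\cite{YB}. The second is the Reed--Muller code with its usual decoding along lines~\cite{Yekhanin}.

\paragraph*{Notation.}
We write $[m]=\{1,\dots,m\}$, and logarithms are binary. The letter $n$ stands for the number of vertices of a graph, or for the size of an instance of a string problem. In the reductions the binary alphabet is $\sg$, so strings of length $L$ satisfy $\Ham(x,y)=(L-\ip{x}{y})/2$. A \emph{table} is a family $z=(z_j)_{j\in J}$ of \emph{columns} $z_j\in\R^q$. A \emph{view} is a map $\lambda\colon J\to[q]$. It picks one cell in each column, and we write $z[\lambda]=(z_j(\lambda(j)))_{j\in J}$. The norm $\|\cdot\|_1$ of a vector or a table is the sum of the absolute values of all its entries.

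\section{Selection gadget}\label{sec:selection}

Let $V$ be a set of $n$ vertices. A \emph{selection gadget} with parameters $(k,q,R)$ consists of views $\lambda_{i,t}\colon[R]\to[q]$ and sets $\Sel_{i,t}(u)\subseteq\sg^R$, for $i\in[k]$, $t\in[q]$, and $u\in V$, with three properties.
\begin{enumerate}
\item[(G1)] For each $i$, the views $\lambda_{i,1},\dots,\lambda_{i,q}$ partition the cells. That is, $t\mapsto\lambda_{i,t}(j)$ is a bijection for every column $j$.
\item[(G2)] If $x\in\Sel_{i,t}(u)$ and $x'\in\Sel_{i,t}(u')$ with $u\neq u'$, then $\Ham(x,x')>R/32$.
\item[(G3)] For all $u_1,\dots,u_k\in V$ there is a table $z$ with entries $\pm1$ such that $z[\lambda_{i,t}]\in\Sel_{i,t}(u_i)$ for all $i$ and $t$.
\end{enumerate}
The size of the reduction will be exponential in $R$, and its gap will be of order $1/\sqrt q$. We give two constructions.

\begin{lemma}\label{lem:zigzag}
For $k\geq2$ there is a selection gadget in which $q=\Theta(k)$ is a power of $4$ and $R\leq\Oh(\log n)+k^{\Oh(k)}$. It can be computed in time $2^{\Oh(R)}$.
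\end{lemma}
\begin{proof}
Let $q$ be the least power of $4$ greater than $k$, and fix distinct nonzero $\gamma_1,\dots,\gamma_k\in\F_q$. Let $\tau$ be the least positive integer for which $R=2q^k\tau\log q$ satisfies $2^{R/4}\geq nkq$. Let $X$ be the space of all functions $\Z_q^k\to\F_q^\tau$, so $|X|=2^{R/2}$. Define linear operators on $X$ by
$$(A_ix)(a)=\gamma_i\cdot x(a+\mathbf e_i),$$
where $\mathbf e_i$ is the $i$th unit vector. They commute, and $A_i^q=\gamma_i^q\,\mathrm{Id}$. The characteristic is $2$, so $(A_i-A_j)^q=(\gamma_i-\gamma_j)^q\,\mathrm{Id}$. Thus $A_i-A_j$ is invertible for $i\neq j$. We encode a tuple $(x_1,\dots,x_k)\in X^k$ by the sequence
$$c_s=\sum_{l=1}^kA_l^sx_l,\qquad s=0,1,\dots,2q-1.$$

\begin{claim}\label{cl:repair}
For $i\in[k]$ and $t\in\Z_q$, the restrictions of $c_0,\dots,c_{2q-1}$ to $H=\{a: a_i=t\}$ determine~$x_i$.
\end{claim}
\begin{proof}
By linearity, it suffices to show that $x_i=0$ if all the restrictions vanish. For $j\neq i$, replace the sequence $(c_s)$ by $(c_{s+1}-A_jc_s)$. The new sequence is shorter by one term. It still vanishes on $H$, because $H+\mathbf e_j=H$. It has the same form as before, with each $x_l$ replaced by $(A_l-A_j)x_l$, so its $j$th summand is zero. Do this in turn for all $j\neq i$, and put $x'=\prod_{j\neq i}(A_i-A_j)x_i$. We find that $A_i^sx'$ vanishes on $H$ for $0\leq s\leq 2q-k$, which means that $x'$ vanishes on $H+s\mathbf e_i$. These sets cover $\Z_q^k$. Hence $x'=0$, and so $x_i=0$.
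\end{proof}

Write elements of $\F_q^\tau$ in a basis over $\F_2$, and identify the bits $0,1$ with the signs $+1,-1$. The bits of an encoding are the cells of our table. They are indexed by triples $(s,a,h)$ with $0\leq s<2q$, $a\in\Z_q^k$, and $h\in[\tau\log q]$. The columns are the orbits of the map $(s,a,h)\mapsto(s,a+(1,\dots,1),h)$. There are $R$ columns, and each has $q$ cells, which we number arbitrarily. The view $\lambda_{i,t}$ picks in each column the unique cell with $a_i=t$. This gives (G1).

By Claim~\ref{cl:repair}, there are $\F_2$-linear maps $\Phi_{i,t}\colon\F_2^R\to X$ that send the view $\lambda_{i,t}$ of the encoding of $(x_1,\dots,x_k)$ to $x_i$. Let $Z$ be the set of all $\Phi_{i,t}(e)$, where $i,t$ are arbitrary and $e$ has at most $R/32$ nonzero bits. The binary entropy of $1/32$ is less than $1/4$, so $|Z|\leq kq\,2^{R/4}\leq|X|/n$. We can therefore greedily pick identifiers $\iota(u)\in X$, for $u\in V$, no two of which differ by an element of $Z$.

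Set $\Sel_{i,t}(u)=\Phi_{i,t}^{-1}(\iota(u))$. Then (G2) follows from the definition of $Z$. For (G3), take the encoding of $(\iota(u_1),\dots,\iota(u_k))$. All these objects can be computed by linear algebra and enumeration in time $2^{\Oh(R)}$.
\end{proof}

\begin{lemma}\label{lem:rm}
For $k\geq2$ there is a selection gadget in which $q=\Theta(\sqrt k)$ is a power of $4$ and $R=\Oh(\sqrt k\log(nk))$. It can be computed in time $(nk)^{\Oh(\sqrt k)}$.
\end{lemma}
\begin{proof}
Let $m=\lceil\sqrt k\rceil$, and let $q$ be the least power of $4$ with $q\geq8m$. Choose disjoint sets $A,S\subseteq\F_q$ with $|A|=m$ and $|S|=q/2$, and distinct points $(\alpha_i,\beta_i)\in A^2$ for $i\in[k]$. Regard $V$ as a subset of $\Gamma=\F_q^\tau$, where $n<|\Gamma|\leq nq$. The greedy algorithm gives a code $\iota\colon\Gamma\to\sg^\ell$ of length $\ell=\Oh(\log(nq))$ and distance at least $\ell/4$.

The columns are the pairs $(s,h)\in S\times[\ell]$, so $R=q\ell/2$. The cells of a column are indexed by $\F_q$. For $t\in\F_q$ put $\lambda_{i,t}(s,h)=\beta_i+t(s-\alpha_i)$. Since $\alpha_i\notin S$, property (G1) holds.

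Let $\Sel_{i,t}(u)$ consist of the strings $(\iota(p(s)))_{s\in S}$, where $p$ ranges over the univariate polynomials with coefficients in $\Gamma$, degree less than $q/4$, and $p(\alpha_i)=u$. These sets can be listed within the claimed time. Two distinct polynomials of degree less than $q/4$ differ on more than half of $S$, so their strings are at distance more than $R/8$. This gives (G2).

For (G3), interpolate on $A^2$ a bivariate polynomial $P$ of degree less than $m$ in each variable such that $P(\alpha_i,\beta_i)=u_i$ for all $i$. Put the $h$th bit of $\iota(P(s,r))$ in cell $r$ of column $(s,h)$. The polynomial $p(s)=P(s,\beta_i+t(s-\alpha_i))$ has degree less than $q/4$ and satisfies $p(\alpha_i)=u_i$, as required.
\end{proof}

\section{Testing gadget}\label{sec:testing}

Throughout this section $q=2^\mu\geq4$, where $\mu$ is even. We identify $[q]$ with $\F_2^\mu$ and let $U$ be the normalized Hadamard matrix, $U_{r,t}=(-1)^{r\cdot t}/\sqrt q$. It is symmetric and orthogonal. Let
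$$\Bent=\{g\in\sg^q: Ug\in\sg^q\}$$
be the set of \emph{bent} vectors~\cite{Rothaus}. We first show that one bent vector is enough to detect that a table is large. This is an instance of the standard fourth moment method.

\begin{lemma}\label{lem:bent}
For every table $e=(e_j)_{j\in J}$ there are $g\in\Bent$ and $\sigma\in\sg^J$ such that
$$\sum_{j\in J}\sigma_j\ip{g}{e_j}\geq\frac{\|e\|_1}{3\sqrt q}.$$
\end{lemma}
\begin{proof}
Let $Q\colon\F_2^\mu\to\F_2$ be a uniformly random polynomial of degree at most $2$, and let $g(t)=(-1)^{Q(t)}$. Any three distinct points of $\F_2^\mu$ are affinely independent. So, among four distinct points, the indicator of any one is realized by a product of two affine functions. Hence the entries of $g$ are $4$-wise independent uniform signs, and $\E\ip{g}{x}^4\leq3\|x\|_2^4$ for all $x\in\R^q$.

The form $\beta(t,h)=Q(t+h)+Q(t)+Q(h)+Q(0)$ is a uniformly random alternating bilinear form. A fixed nonzero vector lies in its radical with probability $2^{1-\mu}$, so the expected number of nonzero vectors in the radical is less than $2$. The radical has even dimension, so this number is either $0$ or at least $3$. Thus $\beta$ is nondegenerate with probability at least $1/3$. From now on we condition on this event. Then $g\in\Bent$, because
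$$(Ug)(r)^2=\frac1q\sum_h(-1)^{r\cdot h+Q(h)+Q(0)}\sum_t(-1)^{\beta(t,h)}=1.$$
After conditioning, $\E\ip{g}{x}^4\leq9\|x\|_2^4$. The affine part of $Q$ is still uniform, so $\E\ip{g}{x}^2=\|x\|_2^2$. H\"older's inequality gives
$$\E|\ip{g}{x}|\geq\frac{(\E\ip{g}{x}^2)^{3/2}}{(\E\ip{g}{x}^4)^{1/2}}\geq\frac{\|x\|_2}{3}\geq\frac{\|x\|_1}{3\sqrt q}$$
for $x\neq0$. Sum this over the columns of $e$, fix a $g$ that attains at least the expectation, and let $\sigma_j$ be the sign of $\ip{g}{e_j}$.
\end{proof}

The next lemma shows that the transform of a random column can be stored with few bits per entry. For a positive integer $M$, let $\rho$ round a real number towards zero to the set $\frac1M\Z\cap[-M,M]$. We apply $\rho$ to vectors entrywise.

\begin{lemma}\label{lem:round}
Let $z$ be uniformly random in $\sg^q$, and let $e=z-U\rho(Uz)$. Then always $\|e\|_2\leq\sqrt q$, and $\E|\ip{x}{e}|\leq2/M$ for every unit vector $x$.
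\end{lemma}
\begin{proof}
We have $e=U\xi$ for $\xi=Uz-\rho(Uz)$. Since $|\alpha-\rho(\alpha)|\leq|\alpha|$ for all real $\alpha$, we get $\|e\|_2\leq\|Uz\|_2=\sqrt q$. The cases $|\alpha|\leq M$ and $|\alpha|>M$ both give $(\alpha-\rho(\alpha))^2\leq(1+\alpha^4)/M^2$. Each entry of $Uz$ has fourth moment at most $3$, so $\E\,\xi(r)^2\leq4/M^2$.

For $r\neq r'$, choose $h$ with $(r+r')\cdot h=1$. Replacing $z(t)$ by $z(t+h)$ preserves the distribution of $z$ and multiplies $(Uz)(r)$ by $(-1)^{r\cdot h}$. As $\rho$ is odd, this changes the sign of $\xi(r)\xi(r')$. Hence $\E\,\xi(r)\xi(r')=0$, and so $\E\ip{x}{e}^2=\E\ip{Ux}{\xi}^2\leq4/M^2$.
\end{proof}

Finally, we turn linear inequalities into strings. A center of slightly too large radius will give a fractional solution that is close to an integral vector.

\begin{lemma}\label{lem:strings}
Let $W,D$ be positive integers with $q\mid D$. Suppose we are given $m$ inequalities $\ip{a}{y}\leq b$, each with $a\in\{-W,\dots,W\}^D$ and $b\in\{0,\dots,WD\}$. In time polynomial in $m$, $W$, and $2^{q+D/q}$, one can construct a binary instance of \clString with $L=4WD$ and $d=L/2$ such that:
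\begin{enumerate}
\item If some $y\in\sg^D$ satisfies all the inequalities, then some center has radius at most $d$.
\item If some center has radius at most $d+\Delta$, where $\Delta\geq0$, then there are $y\in\sg^D$ and $\bar y\in\R^D$ such that $\|y-\bar y\|_1\leq6\Delta\sqrt q$, and $\ip{a}{\bar y}\leq b+\Delta$ for each of the inequalities.
\end{enumerate}
\end{lemma}
\begin{proof}
A string $x$ of length $L$ consists of $2W$ \emph{data blocks} $x^1,\dots,x^{2W}$ of length $D$ and a \emph{balancing block} of length $2WD$. The family $\Cnst$ contains strings of two kinds.
\begin{itemize}
\item For each inequality, choose a string $x$ with $\sum_hx^h=-2a$ whose balancing block has sum $2b$. Include every string obtained from $x$ by a cyclic permutation of the data blocks together with a cyclic shift of the balancing block.
\item For each $h\in\{2,\dots,2W\}$, $g\in\Bent$, and $\sigma\in\sg^{D/q}$, let $g_\sigma=(\sigma_1g,\dots,\sigma_{D/q}g)$. Include two strings with $x^1=-g_\sigma$ and $x^h=g_\sigma$. In the first, half of the other data blocks are all $+1$, the other half are all $-1$, and the balancing block has sum $0$. The second is the negation of the first outside the blocks $1$ and $h$.
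\end{itemize}

For the first assertion, let the center have $y$ in every data block and $+1$ throughout the balancing block. Its inner product with a string of the first kind is $2(b-\ip ay)\geq0$. Its inner product with a string of the second kind is $0$. So its radius is at most $L/2$.

For the second assertion, take a center whose inner product with every string of $\Cnst$ is at least $-2\Delta$. Let $y^1,\dots,y^{2W}$ be its data blocks, let $\bar y$ be their average, and let $y=y^1$. Averaging over the shifts made for one inequality gives the vector with $-a/W$ in each data block and $b/(WD)\geq0$ in each balancing position. Hence $-2\Delta\leq-2\ip{a}{\bar y}+2b$, as claimed. Averaging a pair of strings of the second kind gives $\ip{g_\sigma}{y^1-y^h}\leq2\Delta$. This holds for all $g$ and $\sigma$, so Lemma~\ref{lem:bent} yields $\|y^1-y^h\|_1\leq6\Delta\sqrt q$. It remains to average over $h$.
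\end{proof}

\section{Main construction}\label{sec:construction}

We now prove Theorem~\ref{thm:main}. Fix the constants $\eta=2^{-11}$ and $M=4/\eta$. Let $(G,k)$ be the given instance, and take a selection gadget for $V(G)$ from Lemma~\ref{lem:zigzag} or Lemma~\ref{lem:rm}, with parameters $(k,q,R_0)$. Repeating all columns equally often preserves (G1)--(G3). So we may pass to a gadget with $R=\Oh(R_0+q(k+q))$ columns such that $\eta R$ is an integer and
\begin{equation}\label{eq:R}
R\geq2q(k+q)/\eta^2.
\end{equation}

Lemma~\ref{lem:round} needs random columns, so we represent each bit of the gadget as a product of two bits. Let $J=[R]\times\{0,1\}$ and $N=|J|=2R$. Extend each view to $J$ by ignoring the second coordinate. For $a\in\sg^J$, define $a^\times\in\sg^R$ by $a^\times_r=a_{r,0}\,a_{r,1}$. Note that $\Ham(a^\times,b^\times)\leq\Ham(a,b)$.

We say that $a$ \emph{names} the vertex $u$ in the view $\lambda_{i,t}$ if $a^\times$ is within distance $R/64$ of some string in $\Sel_{i,t}(u)$. By (G2), a string names at most one vertex in each view. A pair $(a,a')$ is \emph{allowed} for a pair of views $(\lambda_{i,t},\lambda_{i',t'})$ if $a$ and $a'$ name adjacent vertices in the respective views. All other pairs are \emph{forbidden}.

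We describe a system of inequalities in $D=(1+2M^2)qN$ variables with values $\pm1$. For each $j\in J$ there are vectors of variables $z_j$ and $w_{j,1},\dots,w_{j,2M^2}$, each of length $q$. We use the abbreviations
$$w_j=\frac1{2M}\sum_{h=1}^{2M^2}w_{j,h}\qquad\text{and}\qquad v_j=Uw_j.$$
Thus $w_j$ can be any vector with entries in $\frac1M\Z\cap[-M,M]$. The intention is that the table $z$ encodes a clique, $w_j$ is the rounded transform of $z_j$, and therefore $v$ is close to $z$. There are two families of inequalities.
\begin{itemize}
\item \emph{Consistency.} For all $g\in\Bent$ and $\sigma\in\sg^J$,
\begin{equation}\label{eq:cons}
\sum_{j\in J}\sigma_j\ip{g}{z_j-v_j}\leq\eta\sqrt q\,N.
\end{equation}
\item \emph{Adjacency.} For all $i<i'$, all $t,t'$, and all pairs $(a,a')$ forbidden for $(\lambda_{i,t},\lambda_{i',t'})$,
\begin{equation}\label{eq:adj}
\ip{a}{v[\lambda_{i,t}]}+\ip{a'}{v[\lambda_{i',t'}]}\leq\Bigl(2-\frac1{64}+2\eta\Bigr)N.
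\end{equation}
\end{itemize}

Multiply \eqref{eq:cons} by $2M$ and \eqref{eq:adj} by $2M\sqrt q$. Since $\ip{g}{v_j}=\ip{Ug}{w_j}$ and $g$ is bent, the coefficients in \eqref{eq:cons} become $\pm2M$ and $\pm1$. Those in \eqref{eq:adj} become $0$ or $\pm2$. All right-hand sides become integers between $0$ and $2MD$. The output $(\Cnst,L,d)$ is the instance that Lemma~\ref{lem:strings} gives for this scaled system, with $W=2M$. In particular, $d=4MD$. Put $\Delta=\eta\sqrt q\,N$. We check completeness and soundness in turn.

\begin{lemma}\label{lem:completeness}
If $G$ has a $k$-clique, then some center has radius at most $d$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:strings}, it suffices to satisfy \eqref{eq:cons} and \eqref{eq:adj}. Let $u_1,\dots,u_k$ form a clique, and let $z^*$ be the table given for this tuple by (G3). Independently for each $r\in[R]$, choose $z_{r,0}\in\sg^q$ uniformly at random, and let $z_{r,1}$ be the entrywise product of $z_{r,0}$ and $z^*_r$. Then every column of $z$ is uniformly distributed, and $z[\lambda_{i,t}]^\times\in\Sel_{i,t}(u_i)$ for all $i,t$. Choose the remaining variables so that $w_j=\rho(Uz_j)$, and let $e=z-v$.

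Fix unit vectors $x_1,\dots,x_R\in\R^q$. By Lemma~\ref{lem:round}, the independent random variables $Y_r=|\ip{x_r}{e_{r,0}}|+|\ip{x_r}{e_{r,1}}|$ lie in $[0,2\sqrt q]$ and have mean at most $4/M=\eta$. Hoeffding's inequality and~\eqref{eq:R} give
$$\Pr\Bigl[\sum_rY_r>\eta N\Bigr]\leq\exp\Bigl(-\frac{\eta^2R}{2q}\Bigr)\leq\exp(-k-q).$$
Apply this once for each $g\in\Bent$, with all $x_r$ equal to $g/\sqrt q$. Apply it also once for each view $\lambda_{i,t}$, with $x_r$ equal to the standard basis vector of index $\lambda_{i,t}(r)$. There are at most $2^q+kq\leq2^{k+q}$ applications, so some outcome satisfies
$$\sum_{j\in J}|\ip{g}{e_j}|\leq\eta\sqrt q\,N\ \text{ for all }g\in\Bent,\qquad\|e[\lambda_{i,t}]\|_1\leq\eta N\ \text{ for all }i,t.$$
The first bound gives \eqref{eq:cons}.

Now let $(a,a')$ be forbidden for $(\lambda_{i,t},\lambda_{i',t'})$. Since $u_i$ and $u_{i'}$ are adjacent, either $a$ does not name $u_i$ or $a'$ does not name $u_{i'}$. By symmetry, assume the former. Then $\Ham(a,z[\lambda_{i,t}])>R/64=N/128$, and therefore
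$$\ip{a}{z[\lambda_{i,t}]}+\ip{a'}{z[\lambda_{i',t'}]}<(2-1/64)N.$$
Replacing $z$ by $v$ changes each of the two terms by at most $\eta N$. This gives \eqref{eq:adj}.
\end{proof}

\begin{lemma}\label{lem:soundness}
If some center has radius at most $d+\Delta$, then $G$ has a $k$-clique.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:strings} gives an assignment $y$ with values $\pm1$ and a real assignment $\bar y$. Let $z$ be the $z$-table of $y$, and let $\bar z,\bar v$ be the tables defined by $\bar y$. Then $\|z-\bar z\|_1\leq6\eta qN$. After undoing the scaling, $\bar y$ violates \eqref{eq:cons} by at most $\eta\sqrt q\,N$, and \eqref{eq:adj} by at most $\eta N$. By Lemma~\ref{lem:bent}, the former bound implies $\|\bar z-\bar v\|_1\leq6\eta qN$. Hence
$$\|z-\bar v\|_1\leq12\eta qN.$$

By (G1), for each $i$ one of the $q$ views $\lambda_{i,t}$, call it $\lambda_i$, satisfies $\|z[\lambda_i]-\bar v[\lambda_i]\|_1\leq12\eta N$. Put $a_i=z[\lambda_i]\in\sg^J$. Then $\ip{a_i}{\bar v[\lambda_i]}\geq(1-12\eta)N$.

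Suppose that $(a_i,a_{i'})$ is forbidden for $(\lambda_i,\lambda_{i'})$, for some $i<i'$. The corresponding inequality~\eqref{eq:adj} yields
$$(2-24\eta)N\leq(2-1/64+3\eta)N.$$
This is false, because $27\eta<1/64$. So all these pairs are allowed. Thus each $a_i$ names a vertex, necessarily a unique one, and these $k$ vertices are pairwise adjacent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:completeness} and~\ref{lem:soundness}, the construction is correct for every $\eps$ up to
$$\frac{\Delta}{d}=\frac{\eta}{4M(1+2M^2)}\cdot\frac1{\sqrt q}.$$
There are at most $2^{q+N}+k^2q^24^N$ inequalities, and $D/q=\Oh(N)$. So, given the gadget, the construction takes time $2^{\Oh(R_0+q(k+q))}\cdot n^{\Oh(1)}$. The parameters of Lemma~\ref{lem:zigzag} give the first algorithm, and those of Lemma~\ref{lem:rm} give the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
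A $(1+\eps)$-approximation distinguishes the two cases of Theorem~\ref{thm:main}. For the first assertion, use the first reduction. Here $1/\eps^2=\Theta(k)$, so the assumed scheme decides \clique in time $f(\eps)\cdot(2^{k^{\Oh(k)}}n^{\Oh(1)})^{o(k)}\leq f'(k)\cdot n^{o(k)}$.

For the second assertion, suppose that a scheme runs in time $2^{\Oh(1/\eps^{b})}n^{\Oh(1/\eps^{2-\gamma})}$. We may assume $b\geq2$ and $\gamma<1$. Given a 3-CNF formula of size $s$, split its clauses evenly into $k=\lceil s^{1/b}\rceil$ groups. Create a vertex for each group and each assignment to its variables that satisfies it. Join consistent assignments from different groups. This graph has $2^{\Oh(s/k)}$ vertices, and it has a $k$-clique exactly when the formula is satisfiable. Since $k^2=\Oh(s)$, the second reduction takes time $2^{\Oh(s/\sqrt k)}$. It has $1/\eps=\Theta(k^{1/4})$. The logarithm of the total running time is therefore
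$$\Oh\bigl(k^{b/4}+sk^{-1/2}\cdot k^{(2-\gamma)/4}\bigr)=\Oh\bigl(s^{1-\gamma/(4b)}\bigr),$$
which contradicts SH.
\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section we prove Theorems~\ref{thm:ptas} and~\ref{thm:converse}. We may assume that $1/\eps$ is an integer and that $\Sigma$ consists of the letters occurring in the input. To \emph{guess} an object means to try all possibilities and keep the best center found. We guess the optimum radius $d$, and assume $d\geq1$, as the case $d=0$ is trivial. Let $y^*$ be an optimal center.

Fix a reference string $x_0$ of length $L$. A \emph{feature} is a position $j$, or a pair $(j,\alpha)$ where $\alpha$ is a letter other than $x_0[j]$. For a string $x$, let $\phi(x)$ consist of the features $j$ and $(j,x[j])$ for all $j$ with $x[j]\neq x_0[j]$. Comparing position by position, we see that
\begin{equation}\label{eq:features}
\Ham(x,y)=\tfrac12|\phi(x)|+\tfrac12|\phi(y)|-|\phi(x)\cap\phi(y)|.
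\end{equation}

Our algorithm computes a fractional center of least Euclidean norm. If the norm is small, then rounding works well. If it is large, then many features of $y^*$ lie among a few large coordinates, and we can afford to guess them.

\begin{lemma}\label{lem:ptas}
Over any alphabet, \clString can be $(1+\eps)$-approximated deterministically in time $n^{\Oh(1/\eps^2)}$. If $d\geq64\lceil\log 2n\rceil/\eps^2$, then polynomial time suffices.
\end{lemma}
\begin{proof}
Take $x_0\in\Cnst$. Then $|\phi(y^*)|\leq2d$, and $|\phi(x)|\leq4d$ for all $x\in\Cnst$. If $d\leq8/\eps^2$, we try all $n^{\Oh(d)}$ strings within distance $d$ of $x_0$. Otherwise, let
$$\theta=\frac{\eps^2d}{32\lceil\log 2n\rceil}.$$

We use a branching procedure whose state is a set $F$ of features, initially empty. Consider the vectors $p$ that have a coordinate $p_\omega\in[0,1]$ for every feature $\omega$ and satisfy
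\begin{gather*}
p_j=\sum_\alpha p_{(j,\alpha)}\quad(j\in[L]),\qquad\qquad p_\omega=1\quad(\omega\in F),\\
\tfrac12|\phi(x)|+\tfrac12\|p\|_1-\sum_{\omega\in\phi(x)}p_\omega\leq d\quad(x\in\Cnst).
\end{gather*}
The constraint for $x_0$ says that $\|p\|_1\leq2d$. If there is no such vector, we abandon the branch. Otherwise we compute the one that minimizes $\nu=\sum_{\omega\notin F}p_\omega^2$. This takes polynomial time, since a rational convex quadratic function can be minimized exactly over a rational polytope in polynomial time~\cite{KTK}.

\emph{Case 1: $\nu\leq\theta^2d$.} Choose the letters of a string $y$ independently, so that each feature $\omega$ belongs to $\phi(y)$ with probability $p_\omega$. By \eqref{eq:features}, $\E\,\Ham(x,y)\leq d$ for all $x\in\Cnst$. The variable $\frac12|\phi(y)|$ has variance at most $d$. By Chebyshev's inequality, it exceeds its mean by more than $\eps d/2$ with probability at most $4/(\eps^2d)<1/2$.

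For $x\in\Cnst$, let $Y_x=|(\phi(x)\cap\phi(y))\setminus F|$. This is a sum of independent variables with values in $\{0,1,2\}$, one for each position. By the Cauchy--Schwarz inequality, $\E Y_x\leq\sqrt{4d\nu}\leq2\theta d$. The Chernoff bound for the lower tail gives
$$\Pr[Y_x<\E Y_x-\eps d/2]\leq\exp\Bigl(-\frac{(\eps d/2)^2}{4\cdot2\theta d}\Bigr)\leq\frac1{2n}.$$

The probabilities of these $|\Cnst|+1$ bad events sum to less than $1$. If none of them occurs, then $y$ has radius at most $(1+\eps)d$, by \eqref{eq:features} and because always $F\subseteq\phi(y)$. Each event concerns a sum of independent variables with values in $\{0,1,2\}$, so its probability given a prefix of $y$ can be computed by dynamic programming. The method of conditional expectations thus finds such a $y$ in polynomial time. The branch ends here.

\emph{Case 2: $\nu>\theta^2d$.} Since $\nu\leq2d$, this case needs $\theta^2<2$, which proves the second sentence of the lemma. Let
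$$T=\{\omega\notin F: p_\omega\geq\theta^2/4\}\qquad\text{and}\qquad s=\lceil\theta^2d/2\rceil\leq d.$$
We branch over all ways of adding $s$ elements of $T$ to $F$.

Suppose that $F\subseteq\phi(y^*)$. Then the indicator vector of $\phi(y^*)$ is feasible, so the derivative of the objective at $p$ towards this vector is nonnegative. This says that
$$\sum_{\omega\in\phi(y^*)\setminus F}p_\omega\geq\nu>\theta^2d.$$
Features outside $T$ contribute at most $2d\cdot\theta^2/4$ to the sum. Hence $|T\cap\phi(y^*)|\geq s$, and some branch preserves the inclusion $F\subseteq\phi(y^*)$. A sequence of such branches is never abandoned, so it ends in Case~1.

It remains to bound the search tree. As $|T|\leq8d/\theta^2$, a node has at most $\binom{|T|}{s}\leq(16\mathrm e/\theta^4)^s\leq\exp(12s/\theta)$ children. Feasibility requires $|F|\leq2d$, so the depth is at most $2d/s+1\leq3d/s$. The number of nodes is therefore at most $(3d+1)\exp(36d/\theta)=n^{\Oh(1/\eps^2)}$. This bound holds for wrong guesses of $d$ as well.
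\end{proof}

For \clSubstring we follow the approach of~\cite{AIP} and guess a short description of the distances from $y^*$ to the substrings. We obtain this description by the classical perceptron argument.

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Lemma~\ref{lem:ptas} covers \clString, so consider \clSubstring. Guess a length-$L$ substring $x_0$ of the input with $\Ham(x_0,y^*)\leq d$. Call a length-$L$ substring a \emph{candidate} if it is within distance $2d$ of $x_0$. Each input string has a candidate within distance $d$ of $y^*$. Let $\chi_x$ be the indicator vector of $\phi(x)$. Then $\|\chi_{y^*}\|_2^2\leq2d$, and $\|\chi_x\|_2^2\leq4d$ for each candidate $x$.

For the analysis, start with $p=0$. While some candidate $x$ has $|\ip{\chi_{y^*}-p}{\chi_x}|>\eps d$, add $\pm\frac\eps4\chi_x$ to $p$, using the sign of this inner product. Each step decreases $\|\chi_{y^*}-p\|_2^2$ by at least $\eps^2d/2-\eps^2d/4$. So there are at most $8/\eps^2$ steps, and the algorithm can guess the final $p$ among $n^{\Oh(1/\eps^2)}$ possibilities.

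In each input string, select a candidate that minimizes $\frac12|\phi(x)|-\ip{p}{\chi_x}$. By \eqref{eq:features}, it is within distance $(1+2\eps)d$ of $y^*$. Applying Lemma~\ref{lem:ptas} to the selected substrings gives a center of radius at most $(1+\eps)(1+2\eps)d$. Rescaling $\eps$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Lemma~\ref{lem:ptas}, we may assume $d=\Oh(\eps^{-2}\log n)$. Fix $x_0\in\Cnst$, and identify each binary string with the set of positions where it differs from $x_0$. Then $|y^*|\leq d$, and $|x|\leq2d$ for $x\in\Cnst$. Call a center \emph{good} if its radius is at most $(1+\eps)d$.

We first apply the halving argument of Ma and Sun~\cite{MS}. Let $Q_0=\emptyset$. If $y^*\cap Q_{i-1}$ is not good, then some $x\in\Cnst$ is farther from it than from $y^*$. This $x$ contains more than half of $y^*\setminus Q_{i-1}$. Put $P_i=x\setminus Q_{i-1}$ and $Q_i=Q_{i-1}\cup P_i$. Then $|y^*\setminus Q_i|\leq d/2^i$, so $y^*\cap Q_t$ is good for some $t\leq\lceil\log(1/\eps)\rceil$. We guess $P_1,\dots,P_t$ among $n^{\Oh(\log(1/\eps))}$ possibilities.

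Let $k=1/\eps^2$. Each $P_i$, in its natural order, can be cut into $2k$ possibly empty intervals $P_{i,1},\dots,P_{i,2k}$ such that each interval has at most $\lceil2d/k\rceil$ elements, of which at most $s_i=\lceil d/(2^{i-1}k)\rceil$ lie in $y^*$. We guess the cuts among $(2d+1)^{2kt}$ possibilities. Let $\mathcal Y_j$ be the family of subsets of $B_j=\bigcup_iP_{i,j}$ that have at most $s_i$ elements in $P_{i,j}$, for every $i$. An $m$-element set has at most $2^{is}(1+2^{-i})^m$ subsets of size at most $s$. Hence $|\mathcal Y_j|\leq2^{\Oh(d/k+t^2)}$, where $d/k=\Oh(\log n)$. For the right guesses, there are sets $Y_j\in\mathcal Y_j$ whose union is good.

We find such sets by solving an instance of \textsc{Set Cover}. Its universe consists of the indices $j\in[2k]$ and of all tuples $(x,h_1,\dots,h_{2k})$ with $x\in\Cnst$, integers $0\leq h_j\leq2dt$, and
$$|x\setminus Q_t|+\sum_jh_j>(1+\eps)d.$$
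For each $j$ and each $Y\in\mathcal Y_j$ there is a set that covers the index $j$ and all tuples with $h_j\neq|(x\cap B_j)\triangle Y|$. A cover by $2k$ sets must choose one member of each $\mathcal Y_j$. Such a choice covers all tuples exactly when the union of the chosen members is good.

Every power $(\log n)^h$ is at most $n$ times a computable function of $h$. So the number of possible cuts and the size of this instance are both at most $g(\eps)\cdot n^{\Oh(1)}$, for a computable $g$. The standard polynomial-time reduction from \textsc{Set Cover} to \domset preserves the parameter $2k$, and a cover can be found with polynomially many decision calls. The total time is $f'(\eps)\cdot n^{\Oh(\log(1/\eps))+o(k)}=f'(\eps)\cdot n^{o(1/\eps^2)}$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Unless \clique can be solved in time $f(k)\cdot n^{o(k)}$, the exponent $\Oh(1/\eps^2)$ cannot be improved for \clString or for \clSubstring, even over the binary alphabet. The same exponent can be attained over all alphabets. For binary \clString, a faster scheme would follow from an $f(k)\cdot n^{o(k)}$ algorithm for \domset, and would imply one for \clique. We do not know whether either implication can be reversed. It also remains open whether the gap $1+\Omega(1/\sqrt k)$ can be obtained in time $2^{k^{\Oh(1)}}\cdot n^{\Oh(1)}$, which would merge our two reductions into one.

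\end{document}
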